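# A short proof of Meyniel's conjecture for random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prałat and Wormald proved that, for every $d=d(n)\ge 3$, a random $d$-regular graph on $n$ vertices asymptotically almost surely has cop number $O(\sqrt n)$. We give a short, self-contained proof. A greedy strategy shows that $O(\sqrt n)$ cops win on any graph in which the balls around all vertex sets grow as fast as the maximum degree allows, up to a constant factor. One switching and one exponential moment show that random regular graphs of every degree $d\ge3$ have this property.

## 1. Introduction

In the game of Cops and Robbers on a graph $G$, the cops choose their starting vertices and then the robber chooses hers. The two sides move alternately, cops first, with full information. In a move, each piece of the moving side crosses an edge or stays put. Several cops may share a vertex. The cops win if one of them ever occupies the robber's vertex. The *cop number* $c(G)$ is the least number of cops that can force a win. Meyniel's conjecture (see [5]) states that $c(G)=O(\sqrt n)$ for connected $n$-vertex graphs.

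Let $G_{n,d}$ be a uniformly random simple $d$-regular graph on $n$ labelled vertices, where $dn$ is even. An event holds *a.a.s.* if its probability tends to $1$ as $n\to\infty$. We give a new proof of the following theorem.

**Theorem 1** (Prałat and Wormald [14]). *There is an absolute constant $C$ such that, for every $d=d(n)$ with $3\le d\le n-1$, a.a.s. $c(G_{n,d})\le C\sqrt n$.*

### Previous work

For binomial random graphs, Bollobás, Kun and Leader [2] and Łuczak and Prałat [10] proved Meyniel's bound up to a logarithmic factor. Prałat and Wormald [13] removed that factor.

Their proof of Theorem 1 in [14] is, to our knowledge, the only previous one. It rests on two deterministic criteria, [13, Theorems 3.1 and 4.1]. Besides growth of balls, both criteria require families of large, pairwise disjoint sets from which cops can be drawn. The proof treats four ranges of $d$ separately. It uses the Kim–Vu coupling [8], McKay's enumeration formula [12] and the connectivity of $G_{n,d}$. Its longest part is a four-phase construction of the disjoint sets. The recent extension to random hypergraphs by Dias do Couto [3] also uses such families.

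For general connected graphs, Erde [4] recently proved that $c(G)=O(n^{3/4}\ln n)$; he reports that Geneson obtained essentially the same bound independently. Erde also proved that $c(G)=O(D\sqrt n\,\ln n\,\ln(\Delta+1))$ for graphs of diameter $D$ and maximum degree $\Delta$. This gives Theorem 1 only up to logarithmic factors.

### What is new

Write $B(S,\ell)$ for the set of vertices within distance $\ell$ of a vertex set $S$, and $B(v,\ell)$ when $S=\{v\}$. If the maximum degree is at most $b+1$, where $b\ge2$, then

$$
|B(S,\ell)|\le |S|\Big(1+(b+1)\frac{b^\ell-1}{b-1}\Big)\le 3|S|b^\ell. \tag{1}
$$

The only other property we need is a matching lower bound, for some $0<\alpha\le1$:

$$
|B(S,\ell)|\ge \alpha\min\{|S|b^\ell,\ n\}\qquad\text{for all } S\subseteq V(G)\text{ and all integers }\ell\ge1. \tag{2}
$$

**Theorem 2.** *Let $b\ge 2$ and $0<\alpha\le 1$. If an $n$-vertex graph $G$ has maximum degree at most $b+1$ and satisfies (2), then $O(\sqrt n/\alpha)$ cops can catch the robber within $\log_b n+2$ moves. The implied constant is absolute.*

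**Theorem 3.** *There is an absolute constant $\alpha>0$ such that, for every $d=d(n)$ with $3\le d\le n-1$, a.a.s. $G_{n,d}$ satisfies (2) with $b=d-1$.*

Together these imply Theorem 1, with a bound on the capture time as a by-product.

Theorem 2 is the main new point: growth of balls alone suffices, at every degree, so no disjoint families have to be constructed. The strategy is also simpler. Cops are assigned greedily, without Hall's theorem. When $b\le\sqrt n$, they look only at the robber's starting vertex.

Estimates close to Theorem 3 are known in restricted ranges. See [14, Lemma 3.2(ii)] for degrees up to $\ln^4 n$ and balls of size up to $n/\ln n$. Isaev, Makai, McKay, Prałat, Tan and Zhukovskii [7, Lemma 16] give a sharper estimate when $d\le n/2$ exceeds a large constant. Our contribution here is one short argument for all $d\ge3$.

Several ingredients are borrowed. Confining the robber to successive escape sets with random teams of cops comes from Lu and Peng [9], Scott and Sudakov [15], and Frieze, Krivelevich and Loh [6]. Teams of geometrically decreasing size appear in [13]. Counting collisions in a breadth-first search is the approach to growth taken in [14]. Lemma 5 is a standard switching bound of the type proved by McKay [11]. The proofs below do not rely on any result from these papers.

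## 2. The strategy: proof of Theorem 2

Let $G$ be as in Theorem 2. Given a target set $R\subseteq V(G)$ and a list of cops placed on $G$, the *greedy assignment with range $\ell$* is as follows. Start with $U=R$ and consider the cops in order. If the current cop is within distance $\ell$ of some vertex of $U$, assign him to the first such vertex and delete it from $U$. Call the final set $U$ the *leftover*.

**Lemma 4.** *Let $|R|\le m$, $\ell\ge1$ and $0<p\le1$. Place*

$$
k\ge \frac{2(m+2\ln n)}{\alpha p}
$$

*cops independently and uniformly at random. With probability at least $1-n^{-2}$, the greedy assignment with range $\ell$ has a leftover of size less than $pn/b^\ell$.*

*Proof.* Call a cop *good* if, when he is considered, either $|U|<pn/b^\ell$ already or he lies in $B(U,\ell)$. By (2), each cop is good with probability at least $\alpha p$, whatever the positions of the earlier cops. So the number $Y$ of good cops satisfies

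$$
\mathbb E\,2^{-Y}\le(1-\alpha p/2)^k\le e^{-m}n^{-2}.
$$

If the leftover has size at least $pn/b^\ell$, then every good cop was assigned, so $Y\le m$. By Markov's inequality, this has probability at most $2^m e^{-m}n^{-2}\le n^{-2}$. ∎

The idea is now as follows. Taking $p=1$, a team that has $t+1$ moves can cut the robber's set of possible positions down to size $n/b^{t+1}$. Its cost is roughly proportional to the size of that set. Her next move enlarges the set by a factor $O(b)$, so the costs decrease geometrically in $t$. Only the first team needs a smaller $p$, and it can afford this because its target is small.

*Proof of Theorem 2.* We may assume $n\ge3$. Let $r\ge0$ be the integer with

$$
b^r\le\sqrt n<b^{r+1}.
$$

Suppose first that $r\ge1$.

**The teams.** Define

$$
p_r=\frac{b^r}{\sqrt n},\qquad p_t=1\quad(t>r),\qquad\qquad m_r=3b^r,\qquad m_{t+1}=\frac{3p_tn}{b^t}\quad(t\ge r).
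$$

For $r\le t\le 2r+1$, team $t$ consists of $\lceil 2(m_t+2\ln n)/(\alpha p_t)\rceil$ cops. We have

$$
\sum_{t=r}^{2r+1}\frac{m_t}{p_t}\le 3\sqrt n+3\sqrt n+\sum_{t\ge r+1}\frac{3n}{b^t}\le12\sqrt n .
$$

Also $b^{2r}\ge b^{r+1}>\sqrt n$, so $1/p_r<n^{1/4}$. There are $r+2=O(\ln n)$ teams. Hence the total number of cops is at most

$$
\frac{24\sqrt n+O(n^{1/4}\ln n)}{\alpha}=O(\sqrt n/\alpha).
$$

**The assignments.** Place all the cops independently and uniformly at random. Fix a vertex $v$ and put $R_r=B(v,r)$. For $t=r,\dots,2r+1$ in turn, assign team $t$ greedily to $R_t$ with range $t+1$. Let $U_t$ be the leftover, and put $R_{t+1}=B(U_t,1)$.

By (1), $|R_r|\le m_r$. The set $R_t$ is determined by $v$ and the earlier teams. Condition on those teams, and suppose that $|R_t|\le m_t$. By Lemma 4 and (1), with probability at least $1-n^{-2}$ we have

$$
|U_t|<\frac{p_tn}{b^{t+1}},\qquad\text{and hence}\qquad |R_{t+1}|\le 3b|U_t|\le m_{t+1}.
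$$

So with probability at least $1-(r+2)n^{-2}$ this holds for every $t$, and then $|U_{2r+1}|<n/b^{2r+2}<1$. Since $r+2<n$, a union bound over $v$ gives a placement for which $U_{2r+1}=\emptyset$ for every $v$. The cops start in this placement.

**The chase.** The robber picks a vertex $v$. The cops use the assignments for this $v$: each assigned cop walks along a shortest path to his vertex and stays there. After the cops' move $t+1$, team $t$ therefore occupies all of $R_t\setminus U_t$.

Suppose that the robber survives $2r+2$ moves of the cops. Let $v_t$ be her position after $t$ of her own moves. This is where she stands when the cops make move $t+1$. Clearly $v_r\in R_r$. If $v_t\in R_t$, then $v_t\in U_t$ because she is not caught, and so her next position lies in $R_{t+1}$. By induction $v_{2r+1}\in U_{2r+1}=\emptyset$, a contradiction. She is thus caught within $2r+2\le\log_b n+2$ moves.

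**The case $r=0$.** Here we replace the first team by stationary guards, a standard device. Call a vertex *free* if no guard is within distance $1$ of it. As long as some ball $B(w,1)$ contains more than $\sqrt n$ free vertices, put a guard on $w$. This uses at most $\sqrt n$ guards.

For each $v$, the set $R(v)$ of free vertices in $B(v,1)$ now has size at most $\sqrt n$. Apply Lemma 4 with $m=\sqrt n$, $\ell=2$ and $p=1$, noting that $n/b^2<1$. A union bound over $v$ gives a placement of $O(\sqrt n/\alpha)$ further cops who can occupy any one set $R(v)$ in two moves. A robber who starts at $v$ ends her first move either in $R(v)$ or within distance $1$ of a guard. In both cases she is caught by the cops' second move. ∎

## 3. Growth of balls: proof of Theorem 3

Throughout this section $b=d-1\ge2$. Fix an absolute constant $\eta>0$ so small that

$$
(2000\eta)^{-d/30}\ge e\,(2000d)^{1.1}\qquad\text{for all } d\ge3. \tag{3}
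$$

In particular, $\eta<1/2000$. We make no attempt to optimise constants.

We prove Theorem 3 with $\alpha=\eta/100$. If $d>\eta n$, then every ball of radius $1$ has more than $\eta n$ vertices, and (2) is trivial. So assume $d\le\eta n$.

We use the pairing model [1]. Give each vertex $d$ *points*. A perfect matching of the $dn$ points is a *pairing*, and it defines a $d$-regular multigraph on the vertices. Call the pairing *simple* if this multigraph has no loops or multiple edges. Let $P$ be a uniformly random **simple** pairing. Every simple $d$-regular graph arises from exactly $(d!)^n$ pairings, so the graph of $P$ is distributed as $G_{n,d}$.

**Lemma 5.** *Let $F$ be a set of at most $n/10$ pairs with $\mathbb P(F\subseteq P)>0$, and let $x,y$ be distinct points not covered by $F$. Then*

$$
\mathbb P(xy\in P\mid F\subseteq P)\le\frac2{dn}.
$$

*Proof.* Let $u$ and $w$ be the vertices of $x$ and $y$. Take any simple pairing containing $F$ and $xy$. Choose an ordered pair $(x',y')$ of points that are matched to each other outside $F$, such that the vertex $u'$ of $x'$ is not in $B(u,1)$ and the vertex $w'$ of $y'$ is not in $B(w,1)$. The number of choices is at least

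$$
dn-2|F|-2d(d+1)\ge dn/2 .
$$

Replace the pairs $xy$ and $x'y'$ by $xx'$ and $yy'$. Neither $uu'$ nor $ww'$ is a loop or an old edge. These two edges are distinct, because $w\notin\{u,u'\}$. So the result is a simple pairing containing $F$.

The result determines $x'$ and $y'$ as the partners of $x$ and $y$, and hence it determines the original pairing. Thus simple pairings containing $F$ are at least $dn/2$ times as numerous as those containing both $F$ and $xy$. ∎

**Lemma 6.** *A.a.s., $|B(S,j)|\ge |S|b^j/10$ for all vertex sets $S$ and all integers $j\ge0$ with $|S|b^j\le\eta n$.*

*Proof.* The claim is trivial if $j=0$ or $S=\emptyset$. So fix a set $S$ of size $s$, where $1\le s\le \eta n/b$. Let $h\ge1$ be the largest integer with $sb^h\le\eta n$.

**Exploration.** Reveal $P$ by breadth-first search from $S$, in rounds $j=0,\dots,h-1$. A *step* of round $j$ takes the first unrevealed point whose vertex is at distance $j$ from $S$, and reveals that point together with its partner. The round ends when no such point remains. A vertex is *discovered* if it lies in $S$ or has a revealed point. A step is a *collision* if the partner belongs to an already discovered vertex.

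Let $X_j$ be the number of collisions in round $j$. We show that growth at all radii is controlled by the single random variable

$$
Z=\sum_{j=0}^{h-1}\frac{X_j}{b^{j}}.
$$

After rounds $0,\dots,j-1$, the discovered vertices are exactly those of $B(S,j)$. Let $a_j$ be the number of their points that are still unrevealed. All these points belong to vertices at distance exactly $j$ from $S$. We have $a_0=ds$ and

$$
b(a_j-2X_j)\le a_{j+1}\le b\,a_j. \tag{4}
$$

Indeed, without collisions each of the $a_j$ points would discover a new vertex with $b$ unrevealed points. A collision that joins two of these $a_j$ points loses $2b$ from this count. Any other collision joins one of them to a vertex discovered earlier in the same round, and loses $b+1\le2b$.

Dividing (4) by $b^{j+1}$ and iterating gives $a_j\ge b^j(ds-2Z)$ for all $j\le h$. Since $|B(S,j)|\ge a_j/d$, we conclude that

$$
Z\le0.45\,ds\quad\Longrightarrow\quad |B(S,j)|\ge sb^j/10\ \text{ for all } j\le h. \tag{5}
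$$

**The tail of $Z$.** By (4), round $j$ has at most $dsb^j$ steps. So at most $\sum_{j<h}dsb^j\le 3sb^h\le n/10$ pairs are ever revealed. Conditioning on the history of the search is the same as conditioning on $F\subseteq P$, where $F$ is the set of pairs revealed so far.

During round $j$, at most $3sb^{j+1}$ vertices are discovered, by (1), and each has $d$ points. By Lemma 5, each step of round $j$ is therefore a collision with conditional probability at most

$$
q_j:=\frac{6sb^{j+1}}{n}.
$$

Put

$$
L=\frac{n}{2000\,sb}.
$$

Then $L\ge(2000\eta)^{-1}>1$, $\ b^{h-1}\le L$, and $q_j=0.003\,b^j/L$.

Add dummy steps, which are not collisions, so that round $j$ has exactly $dsb^j$ steps. Now $L^Z$ is a product with one factor for each step. The factor is $L^{1/b^j}$ for a collision in round $j$, and $1$ otherwise. Since $e^y-1\le ye^y$, the conditional expectation of a factor from round $j$, given the past, is at most

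$$
1+q_j\big(L^{1/b^j}-1\big)\le\exp\Big(q_jL^{1/b^j}\,\frac{\ln L}{b^j}\Big).
$$

Multiplying over all steps gives

$$
\mathbb E\,L^Z\le L^{\sigma ds},\qquad\text{where}\quad\sigma=\sum_{j=0}^{h-1}q_jL^{1/b^j}.
$$

For $z\ge1$ we have $z^{2/z}\le e^{2/e}<3$, and so

$$
L^{1/z}=z^{2/z}\,(L/z^2)^{1/z}\le3\,(1+L/z^2).
$$

Taking $z=b^j$ and summing two geometric series, we get

$$
\sigma\le0.009\sum_{j=0}^{h-1}\Big(\frac{b^j}{L}+\frac1{b^j}\Big)\le0.009\,(2+2)<0.05 .
$$

Markov's inequality now yields

$$
\mathbb P(Z>0.45\,ds)\le L^{-0.4\,ds}. \tag{6}
$$

**Union bound.** Since $d\ge3$, we have $0.4d\ge1.1+d/30$. By (3),

$$
L^{0.4d}\ge L^{1.1}(2000\eta)^{-d/30}\ge e\,(2000\,dL)^{1.1}\ge e\,(n/s)^{1.1}.
$$

There are at most $(en/s)^s$ sets of size $s$. By (5) and (6), the probability that the lemma fails is therefore at most

$$
\sum_{1\le s\le\eta n}\Big(\frac sn\Big)^{s/10}\le\sum_{1\le s\le\sqrt n}n^{-s/20}+\sum_{s>\sqrt n}\eta^{s/10}=o(1).\qquad∎
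$$

*Proof of Theorem 3.* Assume the conclusion of Lemma 6, and let $S\ne\emptyset$ and $\ell\ge1$. If $|S|b^\ell\le\eta n$ or $|S|>\eta n$, then (2) is immediate.

Otherwise, there is an integer $0\le j<\ell$ with $\eta n/b<|S|b^j\le\eta n$. By Lemma 6, $B(S,j)$ contains a set $T$ of size $\lceil\eta n/(10b)\rceil$. Since $\eta n/b\ge1$, we have $|T|\le\eta n/b$. So Lemma 6 applies to $T$ with radius $1$, and

$$
|B(S,\ell)|\ge|B(T,1)|\ge\frac{|T|\,b}{10}\ge\frac{\eta n}{100}=\alpha n .\qquad∎
$$

*Proof of Theorem 1.* By Theorem 3, a.a.s. $G_{n,d}$ satisfies the hypotheses of Theorem 2 with $b=d-1$ and an absolute constant $\alpha$. Hence a.a.s. $c(G_{n,d})\le C\sqrt n$ for an absolute constant $C$. ∎
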